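\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{xcolor}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of Dirac-Coulomb concentration]
{A short proof of the concentration conjecture for Dirac-Coulomb operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_m$ be the free Dirac operator of mass $m>0$, and let $\mu\geq0$ be a measure on $\R^3$ of total charge $G\in(0,1]$ that is not a point mass. Ammari and Qiu recently showed that the lowest eigenvalue of $D_m-\mu*|\cdot|^{-1}$ in $(-m,m)$ exceeds $m\sqrt{1-G^2}$, which settles a conjecture of Esteban, Lewin and S\'er\'e. We give a short proof that can be checked by hand. It keeps their auxiliary two-center operator. Their perturbation analysis and computer-assisted estimates are replaced by testing that operator against the sign of its angular part. The strict inequality comes from a variance term, so no compactness argument is needed.
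\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

For $m>0$, the free Dirac operator is
\[
 D_m=-i\boldsymbol\alpha\cdot\nabla+m\beta
 \quad\text{in }L^2(\R^3;\C^4),
\]
where $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian involutions. Place charges $g_1,\ldots,g_N>0$ at distinct points $A_1,\ldots,A_N\in\R^3$ and set
\[
 V(x)=\sum_{i=1}^N\frac{g_i}{|x-A_i|},\qquad G=\sum_{i=1}^Ng_i .
\]
If $N\geq2$ and $G\leq1$, then $D_m-V$ has exactly one self-adjoint realization $H_V$ with domain in $H^{1/2}$, and its spectrum in $(-m,m)$ is discrete \cite{ELSI}. We write $\lambda_1$ for the lowest eigenvalue in this interval. A single point charge $G\leq 1$ gives $\lambda_1=m\sqrt{1-G^2}$; see \cite[Section~7.4]{Thaller}, and \cite{ELS19} for $G=1$. The concentration conjecture says that spreading the charge can only raise this value. Our purpose is a short proof of the following theorem.

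\begin{theorem}[Ammari and Qiu \cite{AQ}]\label{thm:main}
If $m>0$, $N\geq2$ and $0<G\leq1$, then $H_V$ has a lowest eigenvalue in $(-m,m)$, and
\[
 \lambda_1(H_V)>m\sqrt{1-G^2}.
\]
\end{theorem}

The argument is no longer for a general charge distribution, so we prove the following statement, which is also due to \cite{AQ}. Theorem~\ref{thm:main} is the case $\mu=\sum_i g_i\delta_{A_i}$.

\begin{theorem}\label{thm:measure}
Let $m>0$, and let $\mu\geq0$ be a Borel measure on $\R^3$ with $G:=\mu(\R^3)\in(0,1]$ that is not concentrated at one point. Let $H_\mu$ be the self-adjoint realization of $D_m-\mu*|\cdot|^{-1}$ with domain in $H^{1/2}$. Then $H_\mu$ has a lowest eigenvalue in $(-m,m)$, and $\lambda_1(H_\mu)>m\sqrt{1-G^2}$.
\end{theorem}

For two centers, the conjecture is due to Klaus \cite{Klaus} and to Briet and Hogreve \cite{BH}. Esteban, Lewin and S\'er\'e stated it for arbitrary charge distributions, constructed the operators $H_\mu$, and proved that minimizing measures exist below a critical charge \cite{ELSI,ELSII,ELSsurvey}. The Schr\"odinger analogue is immediate, because the ground-state energy is then concave in $\mu$. The min-max principle for Dirac eigenvalues does not provide this concavity.

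To our knowledge, the only earlier proof is that of Ammari and Qiu \cite{AQ}. They use the Birman-Schwinger principle to reduce the problem to a strict resolvent bound for two centers. In prolate spheroidal coordinates, this bound follows from a spectral gap for an auxiliary operator. Most of their work concerns that gap when the centers are close. It involves quantitative bounds on the zero modes of a radial operator, a Schur complement expansion, and polynomial positivity certificates verified by computer algebra \cite[Sections~5--7 and Appendix~A]{AQ}. The proof below needs none of these three steps.

\subsection{Main idea of proof}

Write $r_A=|x-A|$ and $w_A=r_A^{-1/2}$. The theorems follow from a quadratic inequality for two centers.

\begin{theorem}\label{thm:pair}
Let $\kappa>0$, $0\leq q\leq1$ and $A,B\in\R^3$. For $\eta_1,\eta_2\in L^2(\R^3;\C^4)$, set $\psi_1=D_\kappa^{-1}w_A\eta_1$ and $\psi_2=D_\kappa^{-1}w_B\eta_2$. Then
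\begin{equation}\label{intro:pair}
 (1-q^2)\bigl(\|w_B\psi_1\|^2+\|w_A\psi_2\|^2\bigr)
 +4q\kappa\re\langle\psi_1,\psi_2\rangle
 \leq\|\eta_1\|^2+\|\eta_2\|^2 .
\end{equation}
\end{theorem}

Up to a constant matrix, an eigenfunction of $H_\mu$ is an average of spinors $\psi_A$, one generated by each center. Averaging \eqref{intro:pair} over pairs of centers, with $q=\sqrt{1-G^2}$, gives the eigenvalue bound. The variance of the $\psi_A$ makes the bound strict. We therefore do not need the strict resolvent bound of \cite{AQ}, or the compactness used to obtain it. This is carried out in Section~\ref{sec:conclusion}.

Inequality \eqref{intro:pair} says that an auxiliary operator has no spectrum in $(-1,1)$. Put $k=\kappa|A-B|/2$. In the sector of axial angular momentum $j$, Section~\ref{sec:axial} brings this operator to the form
\[
 \begin{pmatrix}K+k\tau_3S&L^*\\ L&-K-k\tau_3S\end{pmatrix},
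\]
where $L$ is radial, $K$ and $S$ are angular, and $\tau_3$ is a constant matrix. For $2|j|k\geq1$, the gap follows by interpolating between elementary bounds at $q=0$ and $q=1$ (Section~\ref{sec:large}).

The main new step concerns $2|j|k\leq1$. We test the operator on $(f,h)$ against $((\sgn K)f,-(\sgn K)h)$. The radial operator cancels. So does the off-diagonal part of $S$, because it only joins eigenvalues of $K$ of opposite signs. What remains is diagonal, and it is positive in all modes but the lowest. That mode is controlled by completing a square. See Sections~\ref{sec:lemmas} and~\ref{sec:small}.

Several ingredients are taken from \cite{AQ}: the reduction to pairs of centers, the constant matrix that removes the energy from the free operator, the auxiliary operator and its spheroidal change of variables, the removal of the axis by a logarithmic cutoff, and the use of concavity in $q$ at large separation. The spectrum of $K$ and the action of $S$ on its lowest mode are computed for $j=1/2$ in \cite[Lemma~6.2]{AQ}. We prove everything that we use from this list. For one center, sharp Hardy-Dirac inequalities were obtained from the angular spectrum and the completion of squares in \cite{DELV,CPV}.

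\section{Notation and preliminaries}\label{sec:preliminaries}

\subsection{Conventions}

Inner products are linear in the second argument and extend to the pairing of $H^{1/2}$ with $H^{-1/2}$. We write $\{X,Y\}=XY+YX$. The Pauli matrices are denoted by $\sigma_i$, and a second copy acting on another factor $\C^2$ is denoted by $\tau_i$. For differential expressions, an asterisk denotes the formal adjoint. All choices of Dirac matrices are unitarily equivalent, and we use the one for which
\begin{equation}\label{pre:representation}
 \beta=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
 D_\kappa=\begin{pmatrix}0&-\sigma\cdot\nabla+\kappa\\
 \sigma\cdot\nabla+\kappa&0\end{pmatrix}.
\end{equation}

\subsection{The free operator and the Coulomb weights}

For $\kappa>0$ we have $D_\kappa^2=-\Delta+\kappa^2$, so $D_\kappa:H^{1/2}\to H^{-1/2}$ is an isomorphism. The relation $\{D_\kappa,\beta\}=2\kappa$ reads
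\begin{equation}\label{pre:beta}
 \langle D_\kappa\psi,\beta\psi'\rangle+\langle\beta\psi,D_\kappa\psi'\rangle
 =2\kappa\langle\psi,\psi'\rangle,\qquad\psi,\psi'\in H^{1/2}.
\end{equation}
We use the inequalities of Hardy and Kato \cite{Kato,Herbst},
\[
 \|r_A^{-1}\psi\|\leq2\|\nabla\psi\|,\qquad
 \|w_A\psi\|^2\leq\frac\pi2\|(-\Delta)^{1/4}\psi\|^2 .
\]
By the second one and duality, $w_A:H^{1/2}\to L^2$ and $w_A:L^2\to H^{-1/2}$ are bounded uniformly in $A$. They are strongly continuous in $A$, because translations are. Expanding $\|\nabla\psi+\kappa\psi\nabla r_A\|^2\geq0$ and using $\Delta r_A=2/r_A$ gives the hydrogen inequality
\begin{equation}\label{pre:hydrogen}
 2\kappa\|w_A\psi\|^2\leq\|\nabla\psi\|^2+\kappa^2\|\psi\|^2=\|D_\kappa\psi\|^2,
 \qquad\psi\in H^1.
\end{equation}

\subsection{The Dirac-Coulomb operator}

The only result on Dirac-Coulomb operators that enters the proof is the one that defines $H_\mu$.

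\begin{proposition}[{\cite[Theorem~2.1]{ELSI}}]\label{pre:ELS}
Let $\mu\geq0$ be a finite Borel measure with $\mu(\{A\})<1$ for all $A\in\R^3$. Then $D_m-\mu*|\cdot|^{-1}$, defined on $C_c^\infty(\R^3;\C^4)$, has a unique self-adjoint extension $H_\mu$ with domain in $H^{1/2}$. Its essential spectrum is $(-\infty,-m]\cup[m,\infty)$.
\end{proposition}

The measures in Theorem~\ref{thm:measure} satisfy this hypothesis. Like every self-adjoint extension, $H_\mu$ acts in the sense of distributions.

\section{The auxiliary two-center operator}\label{sec:axial}

For $A\neq B$, a rigid motion and a dilation reduce \eqref{intro:pair} to the case
\[
 A=(0,0,-1),\qquad B=(0,0,1),
\]
with $\kappa$ replaced by a number $k>0$, namely $\kappa$ times half the original distance. We keep this normalization through Section~\ref{sec:small}, and we always take $0\leq q\leq1$.

Let $\mathscr C$ be the space of smooth $\C^4$-valued functions with compact support in the complement of the $z$-axis. In the Hilbert space
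\[
 \mathscr X:=L^2(r_B^{-1}dx;\C^4)\oplus L^2(r_A^{-1}dx;\C^4),
\]
consider the symmetric operator with domain $\mathscr C\oplus\mathscr C$ given by
\begin{equation}\label{ax:T}
 T_q(\psi_1,\psi_2):=\bigl(r_BD_k\psi_2-q\beta\psi_1,\;
 r_AD_k\psi_1-q\beta\psi_2\bigr).
\end{equation}
For $\Phi=(\psi_1,\psi_2)$ in this domain, put $\eta_1=r_A^{1/2}D_k\psi_1$ and $\eta_2=r_B^{1/2}D_k\psi_2$. Then $\|\Phi\|^2=\|w_B\psi_1\|^2+\|w_A\psi_2\|^2$, and \eqref{pre:beta} gives
\begin{equation}\label{ax:square}
 \|T_q\Phi\|^2=\|\eta_1\|^2+\|\eta_2\|^2
 -4qk\re\langle\psi_1,\psi_2\rangle+q^2\|\Phi\|^2 .
\end{equation}
For these $\eta_1,\eta_2$, inequality \eqref{intro:pair} is therefore the same as $\|T_q\Phi\|\geq\|\Phi\|$.

\subsection{Self-adjointness}

\begin{proposition}\label{ax:dense}
For $X\in\{A,B\}$, the space $r_X^{1/2}D_k\mathscr C$ is dense in $L^2$. The operator $T_q$ is essentially self-adjoint.
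\end{proposition}

\begin{proof}
Let $\eta\in L^2$ be orthogonal to this space. Then $r_X^{1/2}\eta$ is a tempered distribution in $L^2_{\rm loc}$, and $\langle r_X^{1/2}\eta,D_k\psi\rangle=0$ for $\psi\in\mathscr C$. This extends to every $\psi\in C_c^\infty(\R^3;\C^4)$. Indeed, let $\rho$ be the distance to the axis, and let $\zeta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoff $\zeta_\varepsilon=\zeta(\log\rho/\log\varepsilon)$ satisfies $\int|\nabla\zeta_\varepsilon|^2=O(1/|\log\varepsilon|)$ on bounded sets. So $\zeta_\varepsilon\psi\in\mathscr C$ tends to $\psi$ in $H^1$ as $\varepsilon\downarrow0$. Hence $D_k(r_X^{1/2}\eta)=0$ on $\R^3$, and the Fourier transform gives $\eta=0$.

It follows that $T_0$ has dense range. Since $w_BD_k^{-1}w_A$ and its adjoint are bounded, we also have $\|\Phi\|\leq C\|T_0\Phi\|$. The closure of $T_0$ is thus symmetric and onto, hence self-adjoint. Finally, $T_q-T_0$ is bounded and symmetric.
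\end{proof}

\subsection{The block form}

Let $\Omega=(0,\infty)\times(0,\pi)$, with coordinates $(t,\theta)$. For $j\in\mathbb Z+\frac12$, define the following operators on functions $\Omega\to\C^2\otimes\C^2$:
\begin{equation}\label{ax:LKS}
\begin{gathered}
 L:=\partial_t+k\sinh t-\frac{j\tau_3}{\sinh t}-q\tau_1,\\
 K:=i\sigma_2\partial_\theta+\frac{j\sigma_1}{\sin\theta},\qquad
 S:=\sigma_1\sin\theta,\qquad K_k:=K+k\tau_3S .
\end{gathered}
\end{equation}

\begin{proposition}\label{ax:block}
The operator $T_q$ decomposes into an orthogonal sum over $j\in\mathbb Z+\frac12$. Its $j$th part is unitarily equivalent to
\begin{equation}\label{ax:Tj}
 T_{q,j}:=\begin{pmatrix}K_k&L^*\\ L&-K_k\end{pmatrix}
 \quad\text{on }C_c^\infty(\Omega;\C^8)\subset L^2(\Omega;\C^8),
\end{equation}
by a unitary map that does not depend on $q$. In particular, $T_{q,j}$ is essentially self-adjoint.
\end{proposition}

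\begin{proof}
{\color{blue}Step 1. Axial sectors.}
In cylindrical coordinates $(z,\rho,\varphi)$, consider two-spinors of the form
\begin{equation}\label{ax:sector}
 (2\pi\rho)^{-1/2}\bigl(e^{i(j-1/2)\varphi}p^1(z,\rho),\;
 e^{i(j+1/2)\varphi}p^2(z,\rho)\bigr).
\end{equation}
The operator $\sigma\cdot\nabla$ preserves this form and acts on $p=(p^1,p^2)$ as
\[
 d_j:=\begin{pmatrix}\partial_z&\partial_\rho+j/\rho\\
 \partial_\rho-j/\rho&-\partial_z\end{pmatrix}.
\]
Let $\mathscr X_j$ consist of the elements of $\mathscr X$ whose four two-spinors have the form \eqref{ax:sector}. Fourier series in $\varphi$ give $\mathscr X=\bigoplus_j\mathscr X_j$. The corresponding projections preserve $\mathscr C\oplus\mathscr C$ and commute with $T_q$.

{\color{blue}Step 2. Spheroidal coordinates.}
Set $z+i\rho=\cosh(t+i\theta)$ with $(t,\theta)\in\Omega$, and introduce the holomorphic functions
\[
 \omega_A:=\sqrt2\cosh\frac{t+i\theta}2,\qquad
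 \omega_B:=\sqrt2\sinh\frac{t+i\theta}2 .
\]
Their squares are $z+i\rho\pm1$, and their product is $\sinh(t+i\theta)$. Hence
\begin{gather*}
 |\omega_A|^2=r_A,\qquad|\omega_B|^2=r_B,\qquad
 \omega_A\overline{\omega}_B=\sinh t-i\sin\theta,\\
 \rho=\sinh t\sin\theta,\qquad dz\,d\rho=r_Ar_B\,dt\,d\theta,\qquad
 \partial_z+i\partial_\rho=\frac{\partial_t+i\partial_\theta}{\overline\omega_A\overline\omega_B}.
\end{gather*}
We regard multiplication by $1/\overline\omega_A$ on $\R^2=\C$ as a real $2\times2$ matrix, and we let this matrix act on $\C^2$. The substitution $p=F/\overline\omega_A$ is then unitary from $L^2(\Omega;\C^2)$ onto $L^2(r_B^{-1}dz\,d\rho;\C^2)$. The same holds with $A$ and $B$ exchanged. We claim that
\begin{equation}\label{ax:Z}
 r_A(d_j+k)\frac F{\overline\omega_A}=\frac{Z_+F}{\overline\omega_B},\qquad
 r_B(d_j+k)\frac F{\overline\omega_B}=\frac{Z_-F}{\overline\omega_A},
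\end{equation}
where
\begin{gather*}
 Z_\pm:=\begin{pmatrix}\partial_t+W_\pm&\partial_\theta+Y_\pm\\
 \partial_\theta-Y_\pm&-\partial_t+W_\pm\end{pmatrix},\\
 W_\pm:=k\sinh t\mp\frac j{\sinh t},\qquad
 Y_\pm:=\frac j{\sin\theta}\pm k\sin\theta .
\end{gather*}
All these operators have real coefficients. So we may assume that $F$ has real entries and identify it with $F^1+iF^2$, and likewise for $p$. In this notation $d_jp=(\partial_z+i\partial_\rho)\overline p-ijp/\rho$. Since $\partial_t+i\partial_\theta$ annihilates $1/\omega_A$ and $1/\omega_B$, we obtain \eqref{ax:Z} with
\begin{align*}
 Z_\pm F&=(\partial_t+i\partial_\theta)\overline F
 +\Bigl(k-\frac{ij}\rho\Bigr)(\sinh t\mp i\sin\theta)F\\
 &=(\partial_t+i\partial_\theta)\overline F+(W_\pm-iY_\pm)F .
\end{align*}
Taking real and imaginary parts proves the claim.

{\color{blue}Step 3. Ordering the components.}
Write $\psi_l=(\phi_l,\chi_l)$ as in \eqref{pre:representation}. Use the substitution $p=F/\overline\omega_A$ for $\phi_1,\chi_1$ and $p=F/\overline\omega_B$ for $\phi_2,\chi_2$, and keep the same letters for the new functions on $\Omega$. Put $u=(\phi_1,\phi_2)$ and $v=(\chi_2,\chi_1)$, and let the $\tau_i$ act on the two entries of these pairs. By \eqref{ax:T} and \eqref{ax:Z}, the $v$-part of $T_q\Phi$ is $(\diag(Z_+,Z_-)-q\tau_1)u$. By symmetry, its $u$-part is the formal adjoint applied to $v$.

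Let superscripts denote the spin components, and put $a=\partial_\theta+j/\sin\theta+k\tau_3\sin\theta$. The $v$-part and the $u$-part of $T_q\Phi$ are then
\[
 \begin{pmatrix}L&a\\-a^*&L^*\end{pmatrix}\binom{u^1}{u^2}
 \qquad\text{and}\qquad
 \begin{pmatrix}L^*&-a\\a^*&L\end{pmatrix}\binom{v^1}{v^2}.
\]
Finally set $f=(u^1,-v^2)$ and $h=(v^1,-u^2)$, with the $\sigma_i$ acting on the two entries of these pairs. Since $K_k=\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$, the operator acts on $(f,h)$ as in \eqref{ax:Tj}.
\end{proof}

Conjugation by $\sigma_2\tau_1$ turns $T_{q,-j}$ into $T_{q,j}$, so from now on we assume $j\geq\frac12$. Moreover, $T_{q,j}$ anticommutes with $\diag(\sigma_3,-\sigma_3)$. The spectrum of its closure is therefore symmetric about zero.

\section{The gap estimate at large separation}\label{sec:large}

\begin{proposition}\label{large:gap}
If $2jk\geq1$, then $\|T_{q,j}\Phi\|\geq\|\Phi\|$ for all $\Phi\in C_c^\infty(\Omega;\C^8)$.
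\end{proposition}

\begin{proof}
{\color{blue}Step 1. The endpoint $q=1$.}
By \eqref{pre:hydrogen} and duality, $\|D_k^{-1}w_X\|^2\leq1/(2k)$ on $L^2$. In the notation of \eqref{ax:square}, this gives
\[
 4k\re\langle\psi_1,\psi_2\rangle\leq2k\bigl(\|\psi_1\|^2+\|\psi_2\|^2\bigr)
 \leq\|\eta_1\|^2+\|\eta_2\|^2 .
\]
Hence $\|T_{1,j}\Phi\|\geq\|\Phi\|$.

{\color{blue}Step 2. The endpoint $q=0$.}
Here $L$, $K_k$ and $\tau_3$ commute. For $\Phi=(f,h)$ the mixed terms cancel, so
\[
 \|T_{0,j}\Phi\|^2=\|K_kf\|^2+\|Lf\|^2+\|K_kh\|^2+\|L^*h\|^2,
\]
and the two eigenspaces of $\tau_3$ can be treated separately. If $\tau_3f=f$, then
\[
 \re\langle\sigma_1f,K_kf\rangle
 =\int_\Omega\Bigl(\frac j{\sin\theta}+k\sin\theta\Bigr)|f|^2\geq2\sqrt{jk}\,\|f\|^2 .
\]
If $\tau_3f=-f$, then
\[
 \re\langle f,Lf\rangle=\re\langle f,L^*f\rangle
 =\int_\Omega\Bigl(\frac j{\sinh t}+k\sinh t\Bigr)|f|^2\geq2\sqrt{jk}\,\|f\|^2 .
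\]
The same bounds hold for $h$. Thus $\|T_{0,j}\Phi\|^2\geq4jk\|\Phi\|^2\geq2\|\Phi\|^2$.

{\color{blue}Step 3. Interpolation.}
We have $T_{q,j}=(1-q)T_{0,j}+qT_{1,j}$, and $T_{0,j}-T_{1,j}$ is an isometry. Therefore
\begin{align*}
 \|T_{q,j}\Phi\|^2&=(1-q)\|T_{0,j}\Phi\|^2+q\|T_{1,j}\Phi\|^2-q(1-q)\|\Phi\|^2\\
 &\geq\bigl(1+(1-q)^2\bigr)\|\Phi\|^2 .\qedhere
\end{align*}
\end{proof}

\section{Preparation for small separation: the angular and radial operators}\label{sec:lemmas}

\subsection{The angular operator}

In this subsection, $K$ and $S$ act on functions $(0,\pi)\to\C^2$.

\begin{lemma}\label{lem:angular}
The space $L^2((0,\pi);\C^2)$ has an orthonormal basis of smooth real functions $e_n$, indexed by the integers $n$ with $|n|\geq j+\frac12$, such that $Ke_n=ne_n$ and
\begin{equation}\label{ang:S}
 \langle e_n,Se_{n'}\rangle=\frac{4jn}{4n^2-1}\,\delta_{nn'}
 \quad\text{whenever }nn'>0 .
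\end{equation}
If $j=\frac12$, there is a real number $b$ with $b^2=\frac29$ such that
\begin{equation}\label{ang:lowest}
 Se_1=\tfrac23e_1+be_{-2},\qquad Se_{-1}=-\tfrac23e_{-1}-be_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathscr P_d$ be the space of functions
\[
 (\sin\theta)^j\bigl(\cos\tfrac\theta2\,P(x),\;\sin\tfrac\theta2\,Q(x)\bigr),
 \qquad x=\cos\theta,
\]
where $P,Q$ are polynomials of degree at most $d$, and let $\mathscr P_{-1}=\{0\}$. The union $\mathscr P$ of these spaces is dense by the Weierstrass theorem. Its elements vanish at $0$ and $\pi$, so $K$ is symmetric on $\mathscr P$. On pairs $(P,Q)$, the operators act as
\begin{align*}
 K(P,Q)&=\bigl((j+\tfrac12)Q+(x-1)Q',\;(j+\tfrac12)P+(x+1)P'\bigr),\\
 S(P,Q)&=\bigl((1-x)Q,\;(1+x)P\bigr).
\end{align*}
Thus $K$ preserves $\mathscr P_d$ and acts on the coefficients of $x^d$ as $(d+j+\frac12)\sigma_1$. Its eigenvalues on the two-dimensional space $\mathscr P_d\ominus\mathscr P_{d-1}$ are therefore $\pm(d+j+\frac12)$. This gives the basis. Since $\sigma_3$ anticommutes with $K$, we may choose $e_{-n}=\sigma_3e_n$.

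From \eqref{ax:LKS} we compute $\{K,S\}=2j+\sigma_3\cos\theta$ and $\{K,\sigma_3\cos\theta\}=S$. Hence $\{K,\{K,S\}\}=4jK+S$ on $\mathscr P$, which means that
\begin{equation}\label{ang:selection}
 \bigl((n+n')^2-1\bigr)\langle e_n,Se_{n'}\rangle=4jn\,\delta_{nn'} .
\end{equation}
If $nn'>0$, then $|n+n'|\geq2$, and \eqref{ang:S} follows.

For $j=\frac12$, identity \eqref{ang:selection} gives $Se_1=\frac23e_1+be_{-2}$ for some real $b$. The function $e_1$ corresponds to equal constants $P=Q$, so $|e_1|^2=\frac12\sin\theta$. Hence $\frac49+b^2=\frac12\int_0^\pi\sin^3\theta\,d\theta=\frac23$. The formula for $Se_{-1}$ follows from $S\sigma_3=-\sigma_3S$.
\end{proof}

\subsection{The radial operator}

\begin{lemma}\label{lem:radial}
Let $j=\frac12$. For every $y\in C_c^\infty((0,\infty);\C^2)$,
\[
 \|Ly\|^2+2k\langle y,\tau_3y\rangle\geq0,\qquad
 \|L^*y\|^2+2k\langle y,\tau_3y\rangle\geq0 .
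\]
\end{lemma}

\begin{proof}
Write $L=\partial_t+W$, with $W=k\sinh t-\tau_3/(2\sinh t)-q\tau_1$. Define
\[
 c(t):=2k\int_t^\infty e^{2k(\cosh t-\cosh s)}\,ds .
\]
Then $2kc\sinh t-c'=2k$. Inserting the factor $\sinh s/\sinh t\geq1$ in the integral shows that $0<c\leq1/\sinh t$. Since $\{W,\tau_3\}=2k\tau_3\sinh t-1/\sinh t$, integration by parts gives
\[
 \|Ly\|^2+2k\langle y,\tau_3y\rangle
 =\|Ly+c\tau_3y\|^2+\int_0^\infty c\Bigl(\frac1{\sinh t}-c\Bigr)|y|^2\,dt\geq0 .
\]
For the second inequality, let $\widetilde W=\tau_1W\tau_1$. Then $\widetilde W^2=W^2+2k\tau_3$ and $W'+\widetilde W'=2k\cosh t$. Integrating by parts again, we find
\begin{align*}
 \|L^*y\|^2+2k\langle y,\tau_3y\rangle
 &=\|y'\|^2+\langle y,(\widetilde W^2+W')y\rangle\\
 &=\|y'+\widetilde Wy\|^2+2k\int_0^\infty\cosh t\,|y|^2\,dt\geq0 .\qedhere
\end{align*}
\end{proof}

\section{The gap estimate at small separation}\label{sec:small}

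\begin{proposition}\label{small:gap}
If $2jk\leq1$, then $\|T_{q,j}\Phi\|\geq\|\Phi\|$ for all $\Phi\in C_c^\infty(\Omega;\C^8)$.
\end{proposition}

\begin{proof}
The closure of $T_{q,j}$ is self-adjoint and has symmetric spectrum. It is therefore enough to show that no $\lambda\in[0,1)$ belongs to this spectrum. Suppose that one does. Then there is a sequence of unit vectors $(f,h)\in C_c^\infty(\Omega;\C^8)$, whose index we omit, such that
\begin{equation}\label{small:weyl}
 (K_k-\lambda)f+L^*h=o(1),\qquad Lf-(K_k+\lambda)h=o(1)
\end{equation}
in $L^2$. Expand
\[
 f=\sum_nf_n(t)e_n(\theta),\qquad h=\sum_nh_n(t)e_{-n}(\theta),
\]
with $f_n,h_n\in C_c^\infty((0,\infty);\C^2)$. Note the reversed index in the expansion of $h$.

{\color{blue}Step 1. Testing with the sign of $K$.}
Let $\Sigma$ be the self-adjoint unitary operator defined by $\Sigma e_n=(\sgn n)e_n$. Pair the first equation in \eqref{small:weyl} with $\Sigma f$ and the second with $-\Sigma h$, add the results, and take the real part. The terms containing $L$ and $L^*$ cancel, because $L$ acts only on the coefficients of the expansions. By \eqref{ang:S}, the operator $\frac12\{\Sigma,S\}$ is diagonal, with entries $4j|n|/(4n^2-1)$. We obtain
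\begin{equation}\label{small:identity}
 \sum_n\bigl(\langle f_n,M_nf_n\rangle+\langle h_n,M_nh_n\rangle\bigr)=o(1),
\end{equation}
where
\[
 M_n:=|n|-\lambda\sgn n+\frac{4jk|n|}{4n^2-1}\,\tau_3 .
\]
Since $2jk\leq1$, we have
\begin{equation}\label{small:high}
 M_n\geq1-\tfrac4{15}=\tfrac{11}{15}\qquad\text{for }|n|\geq2 .
\end{equation}
If $j\geq\frac32$, there are no other modes, and \eqref{small:identity} is a contradiction.

{\color{blue}Step 2. The lowest mode.}
Let $j=\frac12$, so that $k\leq1$, and put $\delta=1-\lambda\in(0,1]$. The two remaining matrices are
\[
 M_1=\delta+\tfrac23k\tau_3,\qquad M_{-1}=1+\lambda+\tfrac23k\tau_3 .
\]
Take the $e_1$-component of the second equation in \eqref{small:weyl} and the $e_{-1}$-component of the first. By \eqref{ang:lowest},
\begin{align*}
 Lf_1&=M_{-1}h_{-1}+bk\tau_3h_2+o(1),\\
 L^*h_1&=M_{-1}f_{-1}+bk\tau_3f_2+o(1).
\end{align*}
We now use Lemma~\ref{lem:radial}, the inequality $\|x+y\|^2\leq\frac98\|x\|^2+9\|y\|^2$, and $b^2k^2\leq\frac29$. They give
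\begin{equation}\label{small:low}
\begin{aligned}
 \langle f_1,M_1f_1\rangle&\geq\delta\|f_1\|^2-\tfrac13\|Lf_1\|^2\\
 &\geq\delta\|f_1\|^2-\tfrac38\|M_{-1}h_{-1}\|^2-\tfrac23\|h_2\|^2-o(1).
\end{aligned}
\end{equation}
By the second inequality of Lemma~\ref{lem:radial}, the final bound also holds with $f$ and $h$ exchanged.

{\color{blue}Step 3. Absorbing the negative terms.}
Since $\frac13\leq M_{-1}\leq\frac83-\delta$,
\[
 M_{-1}-\tfrac38M_{-1}^2=\tfrac38M_{-1}\bigl(\tfrac83-M_{-1}\bigr)\geq\tfrac18\delta .
\]
By \eqref{small:high}, we also have $M_2-\frac23\geq\frac1{15}$. Inserting \eqref{small:low} and its counterpart in \eqref{small:identity} therefore yields
\[
 \tfrac1{15}\delta\,\bigl(\|f\|^2+\|h\|^2\bigr)\leq o(1).
\]
This contradicts $\|f\|^2+\|h\|^2=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:measure} and \ref{thm:pair}}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
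Let $A\neq B$, normalized as in Section~\ref{sec:axial}. Propositions~\ref{ax:block}, \ref{large:gap} and~\ref{small:gap} give $\|T_q\Phi\|\geq\|\Phi\|$ on $\mathscr C\oplus\mathscr C$. By \eqref{ax:square} and Proposition~\ref{ax:dense}, inequality \eqref{intro:pair} holds for a dense set of pairs $(\eta_1,\eta_2)$. Both sides are continuous on $L^2\times L^2$, so it holds for all pairs. The case $A=B$ follows by letting $B\to A$ and using the strong continuity of $w_B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:measure}]
It suffices to prove Theorem~\ref{thm:measure}. Let $\nu=\mu/G$ and $U=\int r_A^{-1}\,d\nu(A)$, so that the potential is $GU$. Suppose that $H_\mu\psi=E\psi$ with $\psi\neq0$ and $|E|<m$. Steps 1 and 2 show that $E>m\sqrt{1-G^2}$.

{\color{blue}Step 1. Removing the energy.}
Set $\kappa=\sqrt{m^2-E^2}$ and $P=\kappa^{-1/2}(m+E\beta)^{1/2}$. Since $(m+E\beta)(m-E\beta)=\kappa^2$, we have $\alpha_iP=P^{-1}\alpha_i$ and $P(D_m-E)P=D_\kappa$. The nonzero $H^{1/2}$ spinors
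\[
 \Psi:=P^{-1}\psi,\qquad\xi:=\frac G\kappa(m+E\beta)\Psi
\]
therefore satisfy $D_\kappa\Psi=U\xi$. Pointwise,
\[
 |\xi|^2=G^2|\Psi|^2+\frac{2GE}\kappa\,(\beta\Psi)^*\xi .
\]
By \eqref{pre:beta}, $\re\langle\beta\Psi,U\xi\rangle=\kappa\|\Psi\|^2$. Integrating the pointwise identity against $U$ gives
\begin{equation}\label{con:identity}
 \int U|\xi|^2\,dx=G^2\int U|\Psi|^2\,dx+2GE\|\Psi\|^2 .
\end{equation}

{\color{blue}Step 2. Averaging over pairs of centers.}
Define $\psi_A:=D_\kappa^{-1}(r_A^{-1}\xi)$. This is a bounded continuous function of $A$ with values in $H^{1/2}$, and $\int\psi_A\,d\nu(A)=\Psi$. Apply Theorem~\ref{thm:pair} with
\[
 q=\sqrt{1-G^2},\qquad\eta_1=w_A\xi,\qquad\eta_2=w_B\xi .
\]
Integrating against $\frac12\,d\nu(A)\,d\nu(B)$, we get
\[
 G^2\iint U|\psi_A|^2\,dx\,d\nu(A)+2q\kappa\|\Psi\|^2\leq\int U|\xi|^2\,dx .
\]
Since $\Psi$ is the mean of the $\psi_A$, comparison with \eqref{con:identity} yields
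\begin{equation}\label{con:variance}
 G^2\iint U|\psi_A-\Psi|^2\,dx\,d\nu(A)\leq2(GE-q\kappa)\|\Psi\|^2 .
\end{equation}
The left side is strictly positive. Otherwise $\psi_A=\Psi$ for $\nu$-almost every $A$, and hence for two distinct points $A,B$, because $\nu$ is not a point mass. Applying $D_\kappa$ would give $(r_A^{-1}-r_B^{-1})\xi=0$, so that $\xi=0$ almost everywhere.

We conclude that $GE>\sqrt{1-G^2}\sqrt{m^2-E^2}$. Thus $E>0$, and squaring gives $E>m\sqrt{1-G^2}$.

{\color{blue}Step 3. Existence of a lowest eigenvalue.}
Choose a smooth spinor $u$ supported in the unit ball, with $\beta u=u$ and $\|u\|=1$. Let $u_R=R^{-3/2}u(\cdot/R)$. For large $R$ we have $\nu(\{|A|\leq R\})\geq\frac12$, so $U\geq1/(4R)$ on the support of $u_R$. The spinors $\boldsymbol\alpha\cdot\nabla u_R$ and $u_R$ take values in different eigenspaces of $\beta$. Hardy's inequality gives $\|Uu_R\|\leq2\|\nabla u_R\|$, and therefore
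\[
 \|H_\mu u_R\|^2=\|\nabla u_R\|^2+\|(m-GU)u_R\|^2
 \leq m^2-\frac{mG}{2R}+\frac{5\|\nabla u\|^2}{R^2}.
\]
The right side is less than $m^2$ for large $R$, so $H_\mu$ has spectrum in $(-m,m)$. By Proposition~\ref{pre:ELS}, this part of the spectrum consists of eigenvalues that can accumulate only at $\pm m$. By Step 2, all of them exceed $m\sqrt{1-G^2}$. Hence there is a lowest one, and it satisfies the stated bound.
\end{proof}

\end{document}
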